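# A short proof of planar treeability and of the one-ended spanning forest theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley, Gaboriau, Marks and Tucker-Drob proved that Borel planar graphs are measure treeable. They also showed that surface groups, finitely generated planar groups, finitely generated elementarily free groups and closed subgroups of $\mathrm{Isom}(\mathbb H^2)$ are measure strongly treeable. We give a short elementary proof of these results. It rests on a direct construction of one-ended spanning forests for an arbitrary Borel probability measure, which also proves a conjecture of those authors.

## 1. Introduction

Throughout, $X$ is a standard Borel space and $\mu$ is a Borel probability measure on it, not assumed invariant. For a graph or an action on $X$, "a.e." means "on an invariant conull Borel set".

A *one-ended spanning forest* of a graph is an acyclic spanning subgraph whose components are all one-ended. A *2-basis* is a family of simple cycles, called *faces*, which spans the cycle space over $\mathbb F_2$ and covers each edge at most twice. An equivalence relation is *treeable* if its classes are the components of an acyclic Borel graph, and *measure treeable* if it is treeable a.e. for every $\mu$. A locally compact second countable (lcsc) group is *measure strongly treeable* (MST) if the orbit relations of all its free Borel actions are measure treeable. In particular, such a group is strongly treeable.

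**Theorem A.** *Let $G$ be a locally finite Borel graph on $(X,\mu)$ whose components are infinite. If no component has exactly two ends, then $G$ has a Borel one-ended spanning forest a.e. Conversely, if $G$ has a Borel one-ended spanning forest, then some Borel set meets each two-ended component in exactly one point.*

**Theorem B.** *A locally finite Borel graph on $(X,\mu)$ with a Borel 2-basis has, a.e., an acyclic Borel subgraph with the same components.*

**Theorem C.** *The following groups are MST:*

1. *all closed subgroups of $\mathrm{Isom}(\mathbb H^2)$, $\mathrm{PSL}_2(\mathbb R)$, $\mathrm{SL}_2(\mathbb R)$ and $\mathrm{Isom}(\mathbb R^2)$, and in particular surface groups;*
2. *finitely generated groups with a planar Cayley graph;*
3. *finitely generated elementarily free groups.*

### Previous work

Theorems B and C are due to Conley, Gaboriau, Marks and Tucker-Drob [CGMT, Theorems 3.6 and 11]; the Euclidean case is classical. Their proof of Theorem B uses Thomassen's embedding theorem and passes repeatedly between the graph and its dual. It applies forest theorems for acyclic and for hyperfinite graphs. It then treats a remaining configuration of two-ended forests by 2-amenability and the Connes–Feldman–Weiss theorem. I know of no other proof. The later extensions by Jardón-Sánchez [J] and Ishikura [I] use Theorem B as an input.

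Theorem A was known for acyclic graphs [CMT]. It was also known, by separate arguments, for measure-preserving, hyperfinite and Borel planar graphs [CGMT]. The measure-preserving case [CGMT, Theorem 2.1] uses the Kaimanovich–Elek isoperimetric criterion and a growth estimate. For one-ended hyperfinite graphs one can even obtain a one-ended spanning *tree* [T, CGMT, BGJT]. The general statement is [CGMT, Conjecture 2.2].

### What is new

We prove Theorem A in full, using none of the results above. The idea is to cover the graph by bi-infinite lines and count the lines in a component. If there are infinitely many, a sparse random set of line segments leads to infinity (Lemma 3, the main new step). If there are finitely many, Menger's theorem does the same job (Lemma 4).

Theorem B then follows from one application of Theorem A to the dual graph. The proof needs no planar embedding, amenability or hyperfiniteness. Theorem C is deduced along the lines of [CGMT], from the same structure theorems for the groups. The bounds on ergodic dimension in [CGMT, §6] use the forest theorem as a black box, and we do not repeat their derivation.

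### Standard tools

See [KM] for background. Choices among countably many options are made Borel by the Lusin–Novikov theorem, without further comment.

A countable Borel equivalence relation is generated by a countable group $\{\gamma_1,\gamma_2,\dots\}$ of Borel bijections (Feldman–Moore). Replacing $\mu$ by $\sum_i 2^{-i}(\gamma_i)_*\mu$, we always assume that $\mu$ is *quasi-invariant*: the saturation of a null set is null.

The *marker lemma* says that if all classes are infinite, there is a decreasing sequence of Borel sets with empty intersection, each meeting every class.

## 2. One-ended spanning forests

In this section $G$ is a locally finite Borel graph with infinite components.

### 2.1. Escape functions

A *backward chain* of a map $g$ is an infinite sequence $x_0,x_1,\dots$ with $g(x_{i+1})=x_i$. Call a Borel map $g\colon X\to X$ *one-ended* if it sends each vertex to a neighbour and has no backward chain. Such a map has no periodic points. So the edges $\{x,g(x)\}$ form a forest in which every ray follows $g$, and this is a one-ended spanning forest. Every Borel one-ended spanning forest arises in this way.

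An *escape function* is a Borel map $h\colon X\to\mathbb N$ such that every component contains an infinite walk along which $h\to\infty$.

The next two lemmas are variants of criteria in [T] and [CGMT, Lemma 2.5]. The reversal of rays in the first proof comes from [CMT].

**Lemma 1.** *If $G$ has an escape function, then it has a one-ended map a.e.*

*Proof.* Let $X_n$ be the set of starting points of walks inside $\{h\ge n\}$ along which $h\to\infty$. These sets are analytic, hence Borel after we discard an invariant null set. We have $X=X_0\supseteq X_1\supseteq\cdots$ and $\bigcap X_n=\emptyset$. Every point of $X_n$ is joined to $X_{n+1}$ by a path in $X_n$.

Say that $x\in X_n\setminus X_{n+1}$ has *level* $n$. Let $d(x)$ be the length of a shortest such path from $x$, and let $f(x)$ be its next vertex. Then $f$ either raises the level, or keeps the level and lowers $d$.

Let $Z$ be the set of points that start a backward $f$-chain within their own level. It is Borel by König's lemma. For $x\in Z$ choose $g(x)\in Z$ of the same level with $f(g(x))=x$. For $x\notin Z$ put $g(x)=f(x)$.

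Suppose $(x_i)$ is a backward $g$-chain. Its levels do not increase, so we may assume they are constant. Since $g(Z)\subseteq Z$, either the whole chain lies in $Z$ or a tail of it avoids $Z$. In the first case $x_{i+1}=f(x_i)$, so $d$ decreases forever. In the second case the tail is a backward $f$-chain within one level, so it lies in $Z$. Both are impossible. ∎

**Lemma 2.** *Let $A_n$ be Borel sets with $\sum\mu(A_n)<\infty$. Suppose a.e. component contains points $x_n$ such that, for all large $n$, a path inside $A_n$ joins $x_n$ to $x_{n+1}$. Then $G$ has an escape function a.e.*

*Proof.* Put $h(x)=\sup\{n:x\in A_n\}$, with $\sup\emptyset=0$. This is finite a.e. by Borel–Cantelli. It tends to infinity along the concatenation of the paths. ∎

### 2.2. Graphs covered by lines

Suppose that $\sigma\colon X\to X$ is a Borel bijection with no finite orbits, and that $\sigma x$ is always adjacent to $x$. Call its orbits *lines*; each is ordered like $\mathbb Z$. Suppose also that $\sigma$ is *recurrent*: for every Borel set $B$, a.e. line meets $B$ in a set that is empty or unbounded in both directions. We reduce to this situation in §2.3. We apply recurrence to countably many sets only, and discard the exceptional null sets silently.

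**Lemma 3.** *If every component contains infinitely many lines, then $G$ has an escape function a.e.*

*Proof.* **Hubs.** Fix $n\ge1$. For $r\ge 1$, let $B_r$ be the set of points whose $r$-ball meets at least $4^n$ lines. These sets cover $X$. By recurrence and the marker lemma, $B_r$ has Borel subsets decreasing to $\emptyset$, each meeting the same lines as $B_r$. By local finiteness, their $r$-neighbourhoods also decrease to $\emptyset$. Choose one of these subsets whose $r$-neighbourhood has measure at most $2^{-n-r}$.

Let $M_n$ be the union over $r$ of the chosen sets. Then $M_n$ meets every line. Each $z\in M_n$ is the centre of a ball $K_n(z)$ meeting at least $4^n$ lines, and the union $H_n$ of these balls satisfies $\mu(H_n)\le2^{-n}$. Let $s_n(y)$ be the first point of $M_n$ in the sequence $y,\sigma y,\sigma^2y,\dots$.

**Joining the hubs.** We define Borel maps $\varphi_n\colon X\to M_n$ preserving components, starting with $\varphi_1=s_1$. Given $\varphi_n$, put
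$$Q(x)=s_{n+1}\big(K_n(\varphi_n(x))\big).$$
This finite set has at least $4^n$ points, because $s_{n+1}$ preserves lines. There is a refining sequence of finite Borel partitions of $X$ that separates points. So we can fix a finite Borel partition such that $Q(x)$ meets at least $4^n$ parts, for all $x$ outside a set of measure at most $2^{-n}$.

Select each part independently with probability $2^{-n}$, and let $S$ be the union of the selected parts. Put
$$P_n=s_{n+1}^{-1}(S),\qquad F_n=\{x:Q(x)\cap S=\emptyset\}.$$
Then
$$\mathbb E\big[\mu(P_n)+\mu(F_n)\big]\le 2^{-n}+2^{-n}+(1-2^{-n})^{4^n}\le 3\cdot2^{-n}.$$
Fix an outcome $S$ with $\mu(P_n)+\mu(F_n)\le3\cdot 2^{-n}$. Choose $\varphi_{n+1}(x)\in Q(x)$, taking it in $S$ whenever $x\notin F_n$.

If $x\notin F_n$, we can walk inside $K_n(\varphi_n(x))$ from $\varphi_n(x)$ to a point $y$ with $s_{n+1}(y)=\varphi_{n+1}(x)$. We then follow the line of $y$ to $\varphi_{n+1}(x)$. This walk stays in $A_n=H_n\cup P_n$, and $\mu(A_n)\le4\cdot2^{-n}$. Almost every $x$ lies in only finitely many $F_n$, so Lemma 2 applies with $x_n=\varphi_n(x)$. ∎

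**Lemma 4.** *If every component is one-ended and contains exactly $m<\infty$ lines, then $G$ has an escape function a.e.*

The plan is to find many nearly disjoint connections and keep the cheapest. A similar idea, using tree packing, appears in [BGJT].

*Proof.* Take Borel sets $M_1\supseteq M_2\supseteq\cdots$ with empty intersection, each meeting every line. For a vertex $v$ and a line $\ell$ in its component, choose a nearest point $\pi_\ell(v)\in\ell$.

Consecutive points $a,b$ of $M_j$ on $\ell$ determine a *$j$-window*
$$W=\{v:\pi_\ell(v)\in[a,b]\},$$
where $[a,b]$ is the segment of $\ell$ between them. The window contains this segment, and each vertex lies in at most $2m$ of the $j$-windows. A *separator* of $W$ is a subset of $W\setminus\{a,b\}$ meeting every $a$–$b$ path in $W$.

Fix $k$. Let $C_j$ be the union of $M_j$ and all inclusion-minimal separators of $j$-windows that have fewer than $k$ points.

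**Claim.** *Each vertex $v$ lies in only finitely many $C_j$.*

Suppose not. Then there is a line $\ell$ such that, for infinitely many $j$, the vertex $v$ lies in a minimal separator $S_j$, with $|S_j|<k$, of a $j$-window $W_j$ with endpoints $a_j,b_j\in\ell$. Since the $M_j$ decrease to $\emptyset$, the windows $W_j$ exhaust the component, and $a_j,b_j$ leave every finite set.

By minimality, some $a_j$–$b_j$ path in $W_j$ meets $S_j$ only in $v$. Pass to a subsequence on which the vertices $u,u'$ before and after $v$ on this path are constant, and on which $S_j$ converges pointwise to a set $S$. Then $|S|<k$, and $S\subseteq S_j$ for large $j$.

For large $j$, therefore, $u$ is joined to $a_j$ and $u'$ to $b_j$ in $G-S$. So $u$ and $u'$ lie in infinite components of $G-S$. By one-endedness, a path avoiding $S$ joins them. For large $j$ this path lies in $W_j\setminus S_j$, so $S_j$ is not a separator. This proves the claim.

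By the claim, $\mu(C_j)\le1/k$ for all large $j$. Fix such a $j$. In a $j$-window, every separator disjoint from $C_j$ has at least $k$ points. Hence the window contains $k$ paths from $a$ to $b$ such that each vertex outside $C_j$ lies on at most one of them. Indeed, if $a$ and $b$ are adjacent, use that edge $k$ times. Otherwise replace each vertex of $C_j\setminus\{a,b\}$ by $k$ twins and apply Menger's theorem, which for finite $k$ also holds in infinite graphs.

Choose such paths in every $j$-window, and let $P_i$ be the union of all the $i$-th paths. A vertex outside $C_j$ lies in at most $2m$ of the sets $P_1,\dots,P_k$. So some $P_i$ has measure at most $(2m+1)/k$. Any two points of $M_j$ on the same line are joined inside this $P_i$.

Do this for $k=2^n$, with indices $j_1<j_2<\cdots$, and call the resulting sets $A_n$. Lemma 2 applies to any points $x_n\in M_{j_n}$ on a common line. ∎

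### 2.3. Proof of Theorem A

By Lemma 1, it suffices to find an escape function a.e.

**Finding lines.** Fix a Borel linear order on the edges. Let $L$ consist of the edges that are the least edge leaving some finite vertex set. This is the wired minimal spanning forest; see [LPS]. It has no finite components. It is acyclic, because the largest edge of a cycle is never the least edge of a cut.

Let $Y$ be the set of directed edges of $L$, and cyclically order the $L$-neighbours of each vertex. The usual walk around a tree is the bijection of $Y$ given by $\sigma(u,v)=(v,w)$, where $w$ follows $u$ in the order at $v$. It has no finite orbit. Such an orbit would be a closed walk in a tree, hence closed under reversing edges. It would then contain all $L$-edges at each vertex it visits, and so cover an infinite component of $L$.

Put $p(u,v)=u$, and join distinct points of $Y$ when their images under $p$ are equal or $G$-adjacent. This replaces each vertex of $G$ by a finite nonempty clique, so it preserves components and their numbers of ends. Lift $\mu$ by a Borel section of $p$ and make it quasi-invariant. An escape function $h$ on $Y$ gives the escape function $x\mapsto\max h(p^{-1}x)$ on $X$. We may therefore assume that $G$ itself is covered by the lines of a bijection $\sigma$.

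**Recurrence.** The invariant Borel sets that carry an escape function are closed under countable unions. Remove one of maximal measure, and suppose the remainder is not null. We check that $\sigma$ is recurrent there.

Let $B$ be Borel. On each line where $B$ has a first or last point, choose such a point and let $h$ be the distance from it along the line. Put $h=0$ elsewhere. This is an escape function on the components containing such lines, so by maximality they form a null set.

**Counting lines.** Split the space into countably many invariant Borel sets on which the number $m$ of lines and the number $e$ of ends per component are constant. If $m=\infty$, use Lemma 3. Otherwise $e\le2m$, since after removing a finite set every infinite component contains a half-line. If $e=1$, use Lemma 4.

There remains the case $3\le e<\infty$, where Hopf's classical argument applies. Let $h(x)$ be the least radius of a ball about $x$ whose removal leaves $e$ infinite pieces of its component. Any two such balls in a component meet. Otherwise each would cut off at least $e-1$ infinite pieces not containing the other, giving at least $2e-2>e$ ends. Thus $h(x)+h(y)\ge \operatorname{dist}(x,y)$, and $h\to\infty$ along every line. This completes the existence proof.

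**The converse.** Let $g$ be a one-ended map. In a two-ended component, colour each vertex by the end to which its forward orbit converges. Let $K$ be a finite set separating the two ends. By König's lemma, only finitely many vertices have a forward orbit that meets $K$. So on each side of $K$, all but finitely many vertices have that side's colour. The vertices with a neighbour of the other colour therefore form a finite nonempty set. Select its least element in a Borel linear order. ∎

If $G$ is nowhere smooth, and in particular if it preserves $\mu$, such a selection forces the two-ended components to form a null set. So Theorem A contains both Theorem 2.1 and Conjecture 2.2 of [CGMT].

## 3. Planar graphs

The idea of deleting the edges crossed by a one-ended dual forest comes from [BLPS]; see also [G, CGMT]. We use it in the following algebraic form.

**Lemma 5.** *Let $\mathcal B$ be a family of closed walks spanning the mod 2 cycle space of a multigraph $G$. Suppose each $c\in\mathcal B$ is assigned an edge $e(c)$ that it traverses exactly once. Write $c'\prec c$ if $c'\ne c$ and $c$ traverses $e(c')$. If there is no infinite sequence $c_0\succ c_1\succ\cdots$, then*
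$$T=G\setminus\{e(c):c\in\mathcal B\}$$
*is acyclic and has the same components as $G$.*

*Proof.* The endpoints of $e(c)$ are joined by the rest of $c$. Each edge of that walk lies in $T$ or equals $e(c')$ for some $c'\prec c$. By well-founded induction, the endpoints of $e(c)$ are joined in $T$.

Any cycle of $G$ is the sum of a finite nonempty set $S\subseteq\mathcal B$. Since $\prec$ has no cycles, some $c\in S$ precedes no member of $S$. Then $e(c)$ occurs exactly once in the sum, so the cycle is not contained in $T$. ∎

**Proof of Theorem B.** Components without faces are already trees, so we ignore them. Join two distinct faces if they share an edge. This defines the *dual graph*, which is Borel and locally finite. Call an edge *free* if it lies in exactly one face.

For any set $S$ of faces, let $\partial S$ be their mod 2 sum, that is, the set of edges lying in exactly one member of $S$. Each vertex lies on finitely many faces, so all degrees in $\partial S$ are even.

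If a finite dual component has no free edge, its faces sum to zero. Discard one of them. We still have a 2-basis, and each remaining piece of that dual component now has a free edge. So we may assume that every dual component $C$ without free edges is infinite.

*Such a component $C$ is one-ended.* Otherwise there is $S\subseteq C$ such that $S$ and $C\setminus S$ are infinite and $\partial S$ is finite. Having even degrees, $\partial S$ is a sum of cycles. Hence $\partial S=\partial S'$ for a finite set $S'$ of faces. Then $\partial(S\triangle S')=\emptyset$, so $S\triangle S'$ is a union of dual components. But it contains some and not all of $C$, a contradiction.

Attach three new rays to the dual graph at every face that has a free edge. Now all dual components are infinite and none has two ends. Push $\mu$ forward by choosing a face in the $G$-component of each vertex. Make this measure quasi-invariant for the relation of belonging to the same $G$-component. Theorem A then gives a one-ended map $g$ on the enlarged dual of a.e. $G$-component.

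If $g(c)$ is a face, let $e(c)$ be an edge shared by $c$ and $g(c)$. Otherwise let $e(c)$ be a free edge of $c$. Each edge lies in at most two faces, so $c'\prec c$ implies $g(c')=c$. Lemma 5 finishes the proof. ∎

**Remark (surface groups).** Strong treeability of a closed orientable surface group $\Gamma$ of positive genus needs only Lemmas 1, 2, 3 and 5. In a free measure-preserving action, the relator cycles of the standard presentation form a Borel 2-basis. On each orbit the dual graph is again a Cayley graph of $\Gamma$. Any one of its generators gives a bijection $\sigma$ with infinitely many lines per component, and $\sigma$ is recurrent by Poincaré's theorem.

## 4. Groups

We use two standard facts.

* **Cross sections** ([K]; [S, §2]). For a free Borel action of an lcsc group $H$ on $X$ and a compact identity neighbourhood $D\subseteq H$, there are a Borel set $Y\subseteq X$ and a compact set $D'\subseteq H$ such that $D'Y=X$ and the sets $Dy$, for $y\in Y$, are pairwise disjoint.
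* **Reductions** [JKL, Proposition 3.3]. A countable Borel equivalence relation that is Borel reducible to a treeable countable one is treeable.

They have the following consequence.

**(R)** *If the orbit relation of a free Borel action of an lcsc group is Borel reducible to a measure treeable countable relation, then it is measure treeable.*

Indeed, push the measure forward, and pull back an invariant conull set on which the target is treeable. There the orbit relation restricted to $Y$ is treeable. Attach every other point as a leaf to a point of $Y$ in its orbit.

If $H$ is a closed subgroup of an lcsc group $L$, a free Borel $H$-space $X$ induces the free Borel $L$-space $L\times_HX$. The map $x\mapsto[1,x]$ is a Borel reduction between the orbit relations. In particular, subgroups of countable MST groups are MST.

### Proof of Theorem C(1)

Let $L$ be one of the four ambient groups. By inducing and using (R), it suffices to reduce the orbit relation of any free Borel $L$-space $X$ to a measure treeable countable relation.

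The group $L$ acts properly, transitively and isometrically on $\mathbb H^2$ or $\mathbb R^2$. The stabilizer $K$ of a point $o$ is compact, so $K\backslash X$ is standard Borel. The map $Klx\mapsto l^{-1}o$ identifies the image of the orbit $Lx$ with the plane. A different choice of $x$ changes this identification by an isometry.

Take a cross section $Y$ for $D=\{l:\operatorname{dist}(o,lo)\le1\}$. Its image in each plane is 1-separated and comes within bounded distance of every point. Its Voronoi cells therefore form a locally finite tiling by compact convex polygons.

The 1-skeleta of these tilings form a locally finite Borel graph with one component per orbit. The cell boundaries form a Borel 2-basis, since a cycle is the sum of the boundaries of the cells it encloses. By Theorem B, the connectedness relation of this graph is measure treeable. Sending $x$ to a vertex in its plane gives the required reduction. ∎

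### Proof of Theorem C(2)

We include a proof of the following standard fact.

**Lemma 6.** *Let a countable group $\Gamma$ act on a tree $T$ without inversions, with finite quotient, finite edge stabilizers and MST vertex stabilizers. Then $\Gamma$ is MST.*

*Proof.* Let $\Gamma$ act freely on $(X,\mu)$, and let $V$ be a set of representatives of the vertex orbits of $T$. For each $v\in V$, put on $X\times\{v\}$ an a.e. treeing of the $\Gamma_v$-orbits.

In each edge orbit choose an edge $e$ from $v$ to $tw$, where $v,w\in V$ and $t\in\Gamma$. Join $(x,v)$ to $(t^{-1}x,w)$ for all $x$ in a Borel transversal for the finite group $\Gamma_e$.

For fixed $x$, the map $(\gamma^{-1}x,v)\mapsto\gamma v$ contracts the trees on the vertex-group orbits to the vertices of $T$. It carries the added edges bijectively to the edges of $T$. So our graph is a tree on $\Gamma x\times V$, and (R) applies. ∎

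Now let $\Gamma$ be finitely generated with a planar Cayley graph. Then $\Gamma$ is finitely presented [Dr, Theorem 5.1]. By accessibility [Du], it acts on a tree without inversions, with finite quotient, finite edge stabilizers, and finitely generated vertex stabilizers that are finite or one-ended. These subgroups again have planar Cayley graphs [B1]. A finitely generated one-ended group with a planar Cayley graph is isomorphic to a discrete subgroup of $\mathrm{Isom}(\mathbb R^2)$ or $\mathrm{Isom}(\mathbb H^2)$ [B2]. Finite groups are clearly MST, so part (1) and Lemma 6 finish the proof. ∎

### Proof of Theorem C(3)

We use the structure theorem of Sela and Kharlampovich–Myasnikov, in the form given in [GLS, Corollary 7.10]. It implies that every finitely generated elementarily free group embeds in a group built from a finitely generated free group by finitely many steps of two kinds:

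* take the free product with $\mathbb Z$;
* pass from $\Lambda=\pi_1U$ to $\Gamma=\pi_1V$, where $U$ is a connected complex and $V=U\cup\Sigma$. Here $\Sigma$ is a compact connected surface with nonempty boundary and $\chi(\Sigma)<0$, and each boundary circle is glued to a loop of infinite order in $U$.

Free groups are MST, the property passes to subgroups, and Lemma 6 handles the first kind of step. Consider the second kind, and assume that $\Lambda$ is MST.

Take $U$ to have one vertex. Cut $\Sigma$ into a disc along $d=1-\chi(\Sigma)\ge2$ disjoint arcs. After a homotopy of the gluing maps, $V$ is obtained from $U$ by adding $d$ edges and one 2-cell. Call their lifts to the universal cover $\widetilde V$ *new*.

By Bass–Serre theory, $\Lambda$ and $\pi_1\Sigma$ inject into $\Gamma$. In particular, the interior of $\Sigma$ lifts to copies of its universal cover. Hence each new edge lies on exactly two new 2-cells, once on each. The resulting dual graph on the new 2-cells is a disjoint union of $2d$-regular trees.

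Let $\Gamma$ act freely on $(X,\mu)$. Fix a vertex $v_0$ of $\widetilde V$ and transfer this structure to each orbit by $\gamma v_0\mapsto\gamma^{-1}x$. The result does not depend on the choice of $x$ in the orbit. The vertex sets of the copies of $\widetilde U$ become the $\Lambda$-orbits.

Let $G$ consist of the new edges together with an a.e. treeing of the $\Lambda$-orbits. Each new 2-cell gives a closed walk in $G$, on replacing its passages through copies of $\widetilde U$ by tree paths. These walks span the cycle space of $G$. To see this, contract the $\Lambda$-trees, which does not change the cycle space. On each orbit the result is the 1-skeleton of the complex obtained from $\widetilde V$ by contracting each copy of $\widetilde U$. That complex is simply connected, and its 2-cells are exactly the new ones.

The new 2-cells form one free $\Gamma$-orbit, so their dual graph is a Borel graph on a copy of $X$. Since $2d\ge4$, Theorem A gives a one-ended map $g$ on it a.e. Let $e(c)$ be the new edge shared by $c$ and $g(c)$. As before, $c'\prec c$ implies $g(c')=c$. Lemma 5 yields a treeing of the $\Gamma$-orbits a.e. ∎
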